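# Restoring the Energy Growth of CP Asymmetries in Diboson Production with a Hard Jet

Claude

*Autonomous unpublished manuscript*

## Abstract

Simple asymmetries in leptonic $W\gamma$ production are known to approach the best asymmetry measurable at leading order. For the $CP$-odd operator $\mathcal O_{\widetilde WWW}$, this optimum grows only as $m_WE/\Lambda^2$ relative to the Standard Model, because the unknown neutrino momentum cancels the leading interference. Events with one hard jet are shown to exceed it by a factor that grows linearly with the energy $E$.

At high energy, the $CP$-odd interference in $W\gamma j$, $WZj$ and $WWj$ production, averaged over decay azimuths, is a sum of cross-ratios of particle directions. When the jet lies between the bosons in rapidity, its beam-averaged sign is the same in every partonic channel. The resulting asymmetry grows as $E^2/\Lambda^2$ and requires neither the neutrino momentum nor the quark direction. Its phase-space integral is obtained in closed form. In $W\gamma$ it has the opposite sign to the jet-free asymmetry, so an inclusive measurement partly cancels the two.

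## 1. Introduction

The $CP$ violation of the Standard Model (SM) is too weak to explain the baryon asymmetry of the Universe. Heavy new sources can be described by dimension-six operators, whose interference with the SM changes sign over the phase space. Finding them requires observables that follow this sign.

Refs. [1, 2] reduced the relevant $CP$-odd operators to ten and compared simple diboson asymmetries with two benchmarks introduced in Ref. [3]. The first, $\sigma^{|int|}$, integrates the absolute value of the interference. The second, $\sigma^{|meas|}$, takes the absolute value after summing over everything unobservable, and is the largest measurable asymmetry. For $\mathcal O_{\widetilde WWW}$ in $W^+\gamma$ and $W^-\gamma$, the signed lepton-photon azimuthal difference reaches 96% and 94% of $\sigma^{|meas|}$. However, $\sigma^{|meas|}$ is only 18% and 27% of $\sigma^{|int|}$.

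A substantially larger asymmetry therefore needs a different class of events. This work shows that one hard jet is enough. The results are analytic and hold at tree level, with the jet terms evaluated at leading power in $m_W/E$. No simulation is performed and no fiducial limit is quoted.

Section 2 reviews the existing observables. Section 3 bounds every jet-free observable and derives the interference with a jet. Section 4 compares the asymmetries and their sensitivities, and Section 5 concludes. Two calculations are detailed in the appendices.

## 2. Review of CP Observables

**Triple products:** These were proposed for $W\gamma$ in Ref. [4], which gives the interference analytically for the coupling $\tilde\kappa_\gamma$, and for $WZ$ and $WW$ in Ref. [5]. Rapidity-ordered azimuthal differences were applied to diboson production in Ref. [6].

**Decay azimuths:** Helicity selection rules suppress the $2\to2$ interference [7]. A $\sin2\psi$ modulation in the decay azimuth restores it, but Refs. [8, 9] showed that the neutrino ambiguity erases this modulation for a leptonic $W$. The same loss appears in the recent tomographic study of Ref. [10]. The known remedies use a reconstructed $Z$ or a hadronic $W$.

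**Machine learning and higher orders:** Neural networks improve on the simple angles [11] and are used by ATLAS [12]. Polarisation observables were studied at next-to-leading order in Refs. [13, 14]. ATLAS measures the signed azimuthal difference itself with a jet veto [12].

**Additional jets:** The idea of reviving an interference with an extra parton is due to Ref. [15]. Ref. [16] applied it to the rate induced by the $CP$-even triple-$W$ operator. Simulations with an extra parton, such as those of Refs. [6, 12–14], contain the $CP$-odd term implicitly. To my knowledge, its closed form, its sign property and its integral have not been given, nor has it been identified as a way around the neutrino ambiguity.

## 3. Diboson Analysis

### 3.1 Formalism

The Lagrangian is

$$
\mathcal L=\mathcal L_{SM}+\frac{C}{\Lambda^2}\,\epsilon^{IJK}\widetilde W^{I\nu}_\mu W^{J\rho}_\nu W^{K\mu}_\rho .
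$$

Cross-sections are truncated at order $\Lambda^{-2}$. The external fermions are massless, the weak bosons are narrow, and top-quark contributions are excluded.

The high-energy limit is $m_W/E\to0$, with the visible transverse momenta and the collider energy proportional to $E$. The visible particles stay in a compact region, away from each other and from the beams. The parton densities are held fixed, smooth and positive.

The asymmetry of an observable $X$ is $\Delta X=\sigma(X>0)-\sigma(X<0)$. For any measurable event weight $w$ and luminosity $L$, the Cauchy-Schwarz inequality bounds the significance [17]:

$$
Z^2=L\,\frac{\left(\int w\,d\sigma_{int}\right)^2}{\int w^2\,d\sigma_{SM}}\le L\int\left(\frac{d\sigma_{int}}{d\sigma_{SM}}\right)^2d\sigma_{SM}. \tag{1}
$$

Both densities are summed over the unobservable variables.

Two symmetry properties are used below.

- **(T)** There are no absorptive phases. Hence $d\sigma_{SM}$ is even and $d\sigma_{int}$ is odd under a spatial reflection of all momenta at fixed helicities.
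- **(CP)** The interference is also odd under $CP$. Together with (T), this shows that reversing all boson helicities amounts to exchanging the momenta at the two ends of each fermion line and conjugating the charges, with no additional sign.

### 3.2 Helicity Amplitudes

The spinor conventions are those of Ref. [18], with all momenta outgoing and $s_{ij}=\langle ij\rangle[ji]$. The quark legs are $1^-$ and $2^+$, so an incoming quark is leg 2. Leg 3 is a $W$, leg 4 is the second electroweak boson, and leg 5 is the gluon.

Let $t_i$ be the coupling times the generator of boson $i$. On the quark line, write

$$
t_3t_4=\tau a,\qquad t_4t_3=-\tau b,\qquad a+b=1 .
$$

The values are listed in Table 1, where $g$ is the $SU_L(2)$ coupling. In all cases $a,b\ge0$.

| Process | $\tau^2$ | $a$ |
|---|---|---|
| $W^\pm\gamma$ | $e^2g^2/2$ | $\frac12\pm\frac16$ |
| $W^\pm Z$ | $g^4\cos^2\theta_W/2$ | $\frac12\mp\frac16\tan^2\theta_W$ |
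| $W^+W^-$ | $g^4/4$ | $1$ or $0$, depending on the flavour |

*Table 1: Coupling factors of the three processes.*

At leading power, the transverse amplitudes are those of the unbroken theory. If boson $k$ is the only one with negative helicity, the ordering $(\alpha,\beta,\gamma)$ along the quark line has the partial amplitude $\langle1k\rangle^3\langle2k\rangle/(\langle1\alpha\rangle\langle\alpha\beta\rangle\langle\beta\gamma\rangle\langle\gamma2\rangle\langle21\rangle)$ [18].

The colour generator $T^A$ commutes with $t_{3,4}$. By the Schouten identity, the sum over the position of the gluon gives a factor $\langle12\rangle/(\langle15\rangle\langle52\rangle)$. Up to a common phase,

$$
\mathcal M_{SM}(k^-)=N\,\frac{\langle1k\rangle^3\langle2k\rangle}{\langle15\rangle\langle25\rangle}\,B,\qquad
B=\frac1{\langle34\rangle}\left(\frac a{\langle13\rangle\langle42\rangle}+\frac b{\langle14\rangle\langle32\rangle}\right), \tag{2}
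$$

with $N=2\sqrt2\,g_s\tau T^A$. The SM amplitude vanishes when all three bosons have the same helicity.

The operator is $\pm i$ times the difference between the cubes of the self-dual and anti-self-dual field strengths. It therefore requires equal helicities for legs 3 and 4. Its all-plus vertex has strength $3\sqrt2\,|C|/\Lambda^2$, compared with $\sqrt2\,g$ for the Yang-Mills vertex. Attaching it to a conserved quark current $J$ of momentum $P$ gives a structure $[34][3|PJ|4]/P^2$. For $J^\mu=\langle1|\gamma^\mu|2]$ this yields

$$
\mathcal M_6(3^+4^+)=-2i\kappa\tau\,\frac{[23][34][42]}{[12]},\qquad |\kappa|=\frac{3|C|}{g\Lambda^2}. \tag{3}
$$

Eq. (3) defines the sign of the real constant $\kappa$. Its relation to the sign of $C$ depends on conventions but not on the process.

For a negative-helicity gluon with reference momentum $p_2$, only the emission from leg 1 survives. It replaces $\langle1|$ by a multiple of $[2|P/([15][52])$, and the resulting $P^2$ cancels the propagator. The expression in Eq. (3) is thus multiplied by $-\sqrt2g_sT^A[12]/([15][52])$, the constant being fixed by the soft limit:

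$$
\mathcal M_6(3^+4^+5^-)=i\kappa N\,\frac{[23][34][42]}{[15][52]} . \tag{4}
$$

Amplitudes of this type, including decays, are known from Ref. [19].

The operator amplitudes with a longitudinal boson are suppressed by $m_W/E$, since a longitudinal field strength is of order $m_W$. By the equivalence theorem, SM amplitudes with exactly one longitudinal boson have the same suppression.

### 3.3 Interference without a Jet

The cancellation found in Ref. [8] extends to a bound on every observable in leptonic $W\gamma$ and $WW$ production.

Apply the map $\eta_\nu\to2\eta_\ell-\eta_\nu$ to each neutrino. It preserves the visible momenta, the neutrino transverse momenta, the $W$ masses and the phase-space measure. With $E_T^W=\sqrt{m_W^2+(p_T^W)^2}$,

$$
m_W^2=2p_\ell\cdot p_W\ge2p_T^\ell E_T^W\left[\cosh(y_W-\eta_\ell)-1\right].
$$

The map therefore changes the $W$ rapidities and the parton momentum fractions by $\mathcal O(m_W/E)$, even for a soft neutrino.

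Define each $W$ rest frame by a longitudinal boost followed by a transverse one, and measure the decay azimuth $\psi_i$ from the scattering plane. The map acts as $\psi_i\to\pi-\psi_i$ at fixed polar angle.

Let $F(\psi_i)$ be the term of order $\kappa E^2$ in the interference. It involves an operator amplitude with two transverse bosons, and an SM amplitude with two transverse or two longitudinal bosons. The helicity differences add up to an even number, so $F(\psi_i+\pi)=F(\psi_i)$ under a simultaneous shift. Property (T), applied to the scattering plane, gives $F(-\psi_i)=-F(\psi_i)$. Therefore

$$
F(\pi-\psi_i)=-F(\psi_i),
$$

and the leading term cancels between two indistinguishable configurations.

The SM density does not vanish. In $W\gamma$, the radiation zeros of the two quark directions lie at the distinct points $\eta_\gamma-y_W=\pm\ln2$. In $WW$, the transverse amplitudes have no zero. Hence there is an energy-independent constant $K$ such that

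$$
\left|\frac{d\sigma_{int}}{d\sigma_{SM}}\right|\le K|\kappa|\,m_WE,\qquad Z_0\le K|\kappa|\,m_WE\sqrt{N_0}, \tag{5}
$$

where $N_0$ is the number of jet-free events. The first inequality bounds $\sigma^{|meas|}/\sigma_{SM}$. The second follows from Eq. (1) and covers triple products, matrix-element observables and neural networks alike.

For $W\gamma$, the interference can be given at all energies. In the partonic frame, let $c=\cos\Theta$ be the cosine of the quark-photon angle, and define

$$
\beta=1-m_W^2/\hat s,\qquad R=\tfrac12(c+a-b).
$$

Take right-handed axes with $z$ along the $W$ and $x$ along the component of the antiquark momentum orthogonal to $z$. Let $\vec n$ be the direction of the negative-helicity lepton in the $W$ rest frame. For a positive-helicity photon, Appendix A gives

$$
I_+=\frac{6\tau^2\kappa\hat s}{\beta}R\,(1-c)\,n_y\left[n_x-\frac{m_W}{\sqrt{\hat s}}\,\frac{2(1-cn_z)+\beta(1+c)(1-n_z)}{2\sin\Theta}\right]. \tag{6}
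$$

By (CP), $I_-$ follows from $(c,R,n_z)\to(-c,-R,-n_z)$. The sum is

$$
I=-\frac{12\tau^2\kappa\hat s}{\beta}R\,n_y\left[c\,n_x-\frac{m_W}{\sqrt{\hat s}}\left(\frac{c(1-cn_z)}{\sin\Theta}+\frac\beta2\,n_z\sin\Theta\right)\right]. \tag{7}
$$

Before the branching ratio, the partonic cross-section is

$$
d\hat\sigma_{int}=\frac{\beta\,I}{384\pi\hat s}\,dc\,\frac{d\Omega_n}{4\pi}.
$$

The leading term is odd in $n_x$, as the general argument requires.

### 3.4 Interference with a Jet

Consider a selection that does not depend on the decay azimuths. Different boson helicities then do not interfere, and only $(3^+4^+5^-)$ and $(3^-4^-5^+)$ contribute.

Complex conjugation acts as $\langle ij\rangle^*=\mathrm{sign}(p_i^0p_j^0)[ji]$. Define $\xi=\mathrm{sign}(p_1^0p_2^0)$, which equals $+1$ for $q\bar q$ and $-1$ for $qg$ and $\bar qg$ initial states. Eqs. (2) and (4) give

$$
\begin{aligned}
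\mathcal M_{SM}^*\mathcal M_6&=i\kappa\xi|N|^2\,\frac{[15]^2}{[43]}\left(\frac a{[31][24]}+\frac b{[41][23]}\right)\frac{[23][34][42]}{[15][52]}\\
&=i\kappa\xi|N|^2\left(aX_3^*+bX_4^*\right),
\end{aligned}
$$

where

$$
X_i=\frac{\langle15\rangle\langle2i\rangle}{\langle1i\rangle\langle25\rangle}
=\frac{(z_1-z_5)(z_2-z_i)}{(z_1-z_i)(z_2-z_5)},\qquad z=e^{\eta-i\phi}. \tag{8}
$$

All energies have cancelled, leaving cross-ratios of directions.

By (CP), the second helicity configuration follows from $1\leftrightarrow2$ and $a\leftrightarrow b$. The first exchange sends $X_i\to1/X_i$. The colour sum of $|N|^2$ is $32g_s^2\tau^2$, so

$$
\sum2\,\mathrm{Re}\,\mathcal M_{SM}^*\mathcal M_6=64\,g_s^2\tau^2\kappa\,T,
$$

$$
\boxed{T=\xi\,\mathrm{Im}\left[w_+\left(aX_3+bX_4\right)+w_-\left(\frac b{X_3}+\frac a{X_4}\right)\right].} \tag{9}
$$

Here $w_\pm\ge0$ is the probability that two bosons of helicity $\pm$ pass the cuts on their decay products. Without such cuts, $w_\pm=1$.

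A hard charged lepton points along its parent $W$ up to $\mathcal O(m_W/E)$. The cross-ratios can thus be evaluated with lepton directions, and the neutrino ambiguity leaves them unchanged.

A cut on the lepton-neutrino transverse mass needs care, because $m_T=m_W|\sin\psi|$ at leading power. In $W\gamma$ it admits one additional harmonic, $\cos2\psi$. If the threshold is below $m_W/\sqrt2$, as in Ref. [1], this harmonic takes both signs in the accepted region. A positive weight in $m_T$ then removes it and restores Eq. (9).

### 3.5 Sign of the Interference

Let $j$ denote the jet and $r_i=z_i/z_j$. Placing the beams at $z=\infty$ and $z=0$ in Eq. (8) gives Table 2.

| Initial state | $(z_1,z_2,z_5)$ | $\xi$ | $X_i$ |
|---|---|---|---|
| $q\bar q$ | $(0,\infty,z_j)$ | $+1$ | $1/r_i$ |
| $qg$ | $(z_j,\infty,0)$ | $-1$ | $1/(1-r_i)$ |
| $\bar qg$ | $(\infty,z_j,0)$ | $-1$ | $1-r_i$ |

*Table 2: Cross-ratios in the three channels. Exchanging the beams sends $r_i\to1/r_i$.*

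Take cuts on boost-invariant quantities and on the modulus of the total rapidity, symmetric under reflections and under the exchange of the beams. The two beam assignments then have equal luminosities and can be averaged. Define

$$
S_i=\sinh(\eta_i-\eta_j)\,\sin(\phi_j-\phi_i).
$$

The averages follow from the identities

$$
\frac12\,\mathrm{Im}\left(r_i+\frac1{r_i}\right)=S_i,\qquad \frac1{1-r_i}+\frac1{1-1/r_i}=1 .
$$

They are

$$
\boxed{\bar T_{\bar qg}=w_+(aS_3+bS_4),\qquad \bar T_{qg}=w_-(bS_3+aS_4),\qquad \bar T_{q\bar q}=\bar T_{\bar qg}+\bar T_{qg}.} \tag{10}
$$

Every channel is a combination of $S_3$ and $S_4$ with non-negative coefficients. For $w_\pm=1$, the $q\bar q$ interference is simply $S_3+S_4$.

By transverse momentum conservation, $\sin(\phi_j-\phi_4)$, $-\sin(\phi_j-\phi_3)$ and $\sin(\phi_4-\phi_3)$ have the same sign. If $\eta_j$ lies between $\eta_3$ and $\eta_4$, both $S_3$ and $S_4$ therefore have the sign

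$$
O=\mathrm{sign}\left[(\eta_4-\eta_3)\sin(\phi_4-\phi_3)\right]. \tag{11}
$$

This is the sign of the rapidity-ordered azimuthal difference $\Delta\phi$. On central-jet events, it gives the sign of the averaged interference at every point. There is no cancellation between flavours, partonic channels, $W$ charges or the three processes, whatever the parton densities.

## 4. Results and Projections

### 4.1 Integrated Asymmetries

The partonic asymmetries are compared at fixed $\hat s$, without cuts and before branching ratios.

**Without a jet.** The benchmark $\sigma^{|int|}$ resolves the helicities. Using $\langle|n_xn_y|\rangle=2/(3\pi)$ and $\int|R|\,dc=5/9$ in $|I_+|+|I_-|$ gives its high-energy value, $5\tau^2|\kappa|/(432\pi^2)$.

Let $Q=\pm1$ be the $W$ charge. The ideal triple product of Ref. [1], $p_\perp=\hat p_q\cdot(\vec p_\ell\times\vec p_\gamma)$, uses the true quark direction and has the sign of $-Qn_y$. Only the term of Eq. (7) without $n_x$ or $n_z$ survives the decay integral, with $\langle|n_y|\rangle=1/2$. At any energy,

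$$
\Delta p_\perp=-\frac{Q\tau^2\kappa\,m_W}{64\pi\sqrt{\hat s}}\int_{-1}^1\frac{R\,c\,dc}{\sin\Theta}=-\frac{Q\tau^2\kappa\,m_W}{256\sqrt{\hat s}} .
$$

At high energy, $O$ tends to $-Q\,\mathrm{sign}(c\,n_y)$. The lepton and the $W$ can be ordered differently with respect to the photon for $|c|\lesssim m_W/\sqrt{\hat s}$. This is a higher-order effect, because the leading term of Eq. (7) vanishes at $c=0$. Since $Q\int R|c|\,dc/\sin\Theta=Q(a-b)=1/3$,

$$
\Delta O=-\frac{\tau^2\kappa\,m_W}{192\pi\sqrt{\hat s}} .
$$

For $\kappa>0$, these formulae reproduce the four signs found in the fiducial simulation of Ref. [1]. Its values for $W^+\gamma$ and $W^-\gamma$ are $-13.81$ and $+10.65$ fb for $p_\perp$, and $-5.85$ and $-6.17$ fb for $\Delta\phi$.

**With a jet.** The functions $S_i$ are absolutely integrable, so the cuts can be removed after taking the high-energy limit. Appendix B gives the averages over three-body phase space,

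$$
\langle O\,S_3\rangle=\langle O\,S_4\rangle=\frac4\pi . \tag{12}
$$

The flux factor times the phase-space volume is $1/(512\pi^3)$. The spin and colour averages are $1/36$ for $q\bar q$ and $1/96$ for $qg$ and $\bar qg$. Eqs. (9), (10) and (12) then give the last two rows of Table 3.

| Quantity | Sample | Value |
|---|---|---|
| $\sigma^{\vert int\vert}$ (unmeasurable) | no jet | $5\tau^2\vert\kappa\vert/(432\pi^2)$ |
| $\Delta p_\perp$ (unmeasurable) | no jet | $-Q\tau^2\kappa\,m_W/(256\sqrt{\hat s})$ |
| $\Delta O$ | no jet | $-\tau^2\kappa\,m_W/(192\pi\sqrt{\hat s})$ |
| $\Delta O$ | one jet, $q\bar q$ | $+\alpha_s\tau^2\kappa/(9\pi^3)$ |
| $\Delta O$ | one jet, $qg$ or $\bar qg$ | $+\alpha_s\tau^2\kappa/(48\pi^3)$ |

*Table 3: Partonic $W\gamma$ asymmetries at high energy. The last two rows also hold for $WZ$ and $WW$.*

Let $\rho$ be the sum of the $qg$ and $\bar qg$ luminosities divided by the $q\bar q$ luminosity. The ratio of the one-jet asymmetry to the jet-free asymmetry in $\Delta\phi$, the best observable of Ref. [1] for this operator in $W\gamma$, is

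$$
\boxed{\frac{\Delta O_{\,1\text{ jet}}}{\Delta O_{\,0\text{ jet}}}=-\frac{4\alpha_s}{3\pi^2}\,(16+3\rho)\,\frac{\sqrt{\hat s}}{m_W}.} \tag{13}
$$

For $\alpha_s=0.09$, its modulus is $2.4\,(1+3\rho/16)\sqrt{\hat s}/\text{TeV}$.

Relative to the jet-free $\sigma^{|int|}$, the one-jet asymmetry tends to $3\alpha_s(16+3\rho)/(5\pi)$. This is 28% from the $q\bar q$ channel alone. In contrast, the jet-free ratio $\sigma^{|meas|}/\sigma^{|int|}$ tends to zero in the limit of Section 3.1, by Eq. (5).

The negative sign in Eq. (13) matters in practice. A fixed jet veto removes the leading term at high energy, while an inclusive $\Delta\phi$ distribution lets the two terms cancel in part. The two samples should be analysed separately.

### 4.2 Sensitivity

The uncut asymmetries include soft and forward regions with a large SM rate, so Eq. (13) is not a ratio of significances. To compare significances, select a compact central-jet region on which $S_3$, $S_4$ and $w_\pm$ do not vanish.

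The squared SM amplitudes scale as $E^{-2}$, whereas Eq. (9) does not depend on $E$. By Eq. (10), the relative asymmetry of each channel is a strictly positive constant times $\kappa E^2$. The hadronic asymmetry is a weighted mean of these values, so

$$
\frac{|\Delta O|}{\sigma_{SM}}\ge K'|\kappa|E^2,\qquad Z_1\ge K'|\kappa|E^2\sqrt{N_1},
$$

where $K'>0$ is independent of the parton densities and $N_1$ is the number of selected events.

The ratio $N_1/N_0$ tends to a constant times $\alpha_s$. Comparison with Eq. (5) then gives, for a constant $K''>0$,

$$
\boxed{\frac{Z_1}{Z_0}\ge K''\sqrt{\alpha_s}\;\frac{E}{m_W}} \tag{14}
$$

for **every** jet-free observable in leptonic $W\gamma$ or $WW$ production. The statistical limit on $C/\Lambda^2$ from events at the scale $E$ improves by the same factor. Since no dimension-six interference grows faster than $E^2$, the counting asymmetry of Eq. (11) has the best possible scaling.

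The size of the effect can be checked at a simple $W\gamma j$ point. Eq. (2) gives $\sum|\mathcal M_{SM}|^2=32g_s^2\tau^2U$, with

$$
U=\frac{a|s_{14}s_{23}|+b|s_{13}s_{24}|-ab|s_{12}s_{34}|}{|s_{13}s_{14}s_{23}s_{24}s_{34}s_{15}s_{25}|}\sum_{k=3}^5|s_{1k}s_{2k}|\left(s_{1k}^2+s_{2k}^2\right).
$$

The relative asymmetry has modulus $2|\kappa\bar T|/\bar U$, where the bar again denotes the beam average.

Take three equal transverse momenta $p$, with $\eta_j=0$, $\eta_\gamma=-\eta_W=\ln2$ and $w_\pm=1$. The two types of channel give:

- $q\bar q$: $|\bar T|=3\sqrt3/4$ and $\bar U=23/(12p^2)$;
- $qg$ and $\bar qg$: $|\bar T|=3\sqrt3/8$ and $\bar U=418/(147p^2)$.

For any parton densities, the asymmetry at this point therefore lies between $0.45\,|\kappa|p^2$ and $1.36\,|\kappa|p^2$. For $p=500$ GeV and $C/\Lambda^2=0.1\ \text{TeV}^{-2}$, this is 5% to 16% at leading power. This coefficient is allowed by the ATLAS intervals quoted in Ref. [1].

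## 5. Discussion and Conclusion

The measurable optimum of Refs. [1, 2] applies to jet-free events only. One hard jet restores the $E^2/\Lambda^2$ growth of the $CP$-odd interference in leptonic $W\gamma$ production. It does so even in $WW$, where two neutrinos escape. The sign of the effect is read from three visible directions, and its advantage over every jet-free observable increases linearly with energy, as long as $E<\Lambda$ and $|\kappa|E^2\ll1$.

In $WZ$, the $Z$ decay azimuth already provides quadratic growth [8, 9]. There, Eq. (10) adds a second observable that needs no decay plane, without changing the scaling.

The SM asymmetry vanishes at tree level by property (T). Absorptive loops can generate one without a power-like energy growth, and it would have to be subtracted. Turning Eq. (14) into an LHC limit also requires finite-mass corrections, backgrounds and detector effects, which are not computed here. No improvement is claimed near threshold or for $\mathcal O_{\varphi\widetilde WB}$.

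## Appendix A. Jet-Free Interference in $W\gamma$

Let $6^-$ and $7^+$ be the leptons, with $P=p_6+p_7$ and $q=p_6-p_7$. The decay is included by replacing the $W$ polarisation vector with $\sqrt{3/2}\,\langle6|\gamma^\mu|7]/m_W$, so that the average over $\vec n$ reproduces the polarisation sum.

The SM amplitude is the known one [19]. The operator amplitude follows from Eq. (3), since the self-dual field strength of the lepton current is proportional to $\langle67\rangle\,|7][7|$. For a positive-helicity photon, up to signs,

$$
\mathcal M_{SM}=\frac{2\sqrt3\,\tau R}{m_W}\,\frac{\langle16\rangle^2[67]}{\langle14\rangle\langle42\rangle},\qquad
\mathcal M_6=\frac{2\sqrt3\,i\kappa\tau}{m_W}\,\frac{\langle12\rangle\langle67\rangle[27][74][42]}{\hat s-m_W^2}.
$$

With $Y_k=[16]\langle67\rangle[7k]\langle k1\rangle$, their interference is

$$
I_+=\pm\frac{24\tau^2\kappa R}{m_W^2\,\beta\hat s\,|s_{14}|}\,\mathrm{Im}(Y_2Y_4),\qquad |s_{14}|=\tfrac12\beta\hat s(1+c).
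$$

The $Y_k$ are Dirac traces, with

$$
\mathrm{Re}\,Y_k=(p_1\cdot q)(p_k\cdot P)-(p_1\cdot P)(p_k\cdot q)+\tfrac12m_W^2s_{1k},
$$

$$
\mathrm{Im}\,Y_2=-\mathrm{Im}\,Y_4=\pm\tfrac14m_W\beta\,\hat s^{3/2}\,n_y\sin\Theta .
$$

Thus $\mathrm{Im}(Y_2Y_4)=\mathrm{Im}\,Y_2\;\mathrm{Re}(Y_4-Y_2)$. Inserting

$$
q=m_W(n_xe_x+n_ye_y)+n_z\left(P-\frac{m_W^2}{p_4\cdot P}\,p_4\right)
$$

gives

$$
\mathrm{Re}(Y_4-Y_2)=\tfrac12m_W\hat s^{3/2}n_x\sin\Theta-\tfrac14m_W^2\hat s\left[2(1-cn_z)+\beta(1+c)(1-n_z)\right].
$$

This proves Eq. (6) up to its overall sign, which is fixed in the high-energy limit.

Removing the soft factor $\sqrt2g_sT^A\langle12\rangle/(\langle15\rangle\langle52\rangle)$ from Eq. (2) gives $\mathcal M_{SM}(3^-4^+)=-2\tau\langle13\rangle^3\langle23\rangle B/\langle12\rangle$. With Eq. (3),

$$
\mathcal M_{SM}(3^-4^+)^*\,\mathcal M_6(3^+4^+)=4i\kappa\tau^2\,\frac{R\hat s}{|s_{14}|}\left(\frac{[13][23]}{[12]}\right)^2 .
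$$

The ratio in brackets has the phase of $\pm\varepsilon_+\cdot p_1$. It is therefore real for the outgoing polarisations $\varepsilon_\pm=(e_x\mp ie_y)/\sqrt2$, and the product equals $4i\kappa\tau^2R|s_{24}|$.

The symmetric part of the decay density matrix is $\frac32(\delta_{ij}-n_in_j)$. The interference is then

$$
-\tfrac32\,\mathrm{Re}\left[(n_x+in_y)^2\,4i\kappa\tau^2R|s_{24}|\right]=6\tau^2\kappa\hat s\,R(1-c)\,n_xn_y,
$$

which is the leading term of Eq. (6).

## Appendix B. Three-Body Average

Let $p_i$ now denote the moduli of the transverse momenta. For a function $f$ invariant under rescalings and longitudinal boosts, define

$$
J[f]=\int\prod_{i=3,4,j}\left(d^2p_i\,d\eta_i\,e^{-p_i\cosh\eta_i}\right)\delta^{(2)}\Big(\sum_i\vec p_i\Big)\,f .
$$

The average of $f$ at fixed total momentum does not depend on that momentum, so $\langle f\rangle=J[f]/J[1]$. The normalisation is

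$$
J[1]=\int_{P^0>|P^z|}dP^0dP^z\,e^{-P^0}\,\pi^2\hat s=8\pi^2 .
$$

The transverse momenta form a triangle of area $A$. Their measure is $4\pi\,p_3p_4p_j\,dp_3dp_4dp_j/(2A)$, and $|\sin(\phi_j-\phi_4)|=2A/(p_4p_j)$. Hence

$$
J[OS_4]=4\pi\int_\triangle p_3\,dp_3dp_4dp_j\int d^3\eta\;e^{-\sum p_i\cosh\eta_i}\,\mathrm{sign}(\eta_4-\eta_3)\sinh(\eta_4-\eta_j),
$$

where $\triangle$ imposes the triangle inequalities.

Bounding $|\sinh|$ by $\cosh$ leaves an integrand proportional to $p_3K_0(p_3)K_1(p_4)K_1(p_j)$, where $K_n$ are modified Bessel functions. It is integrable, because the width of $\triangle$ vanishes linearly when $p_4$ or $p_j$ does. The integrations can thus be done in any order.

The $\eta_j$ integral gives $2K_1(p_j)\sinh\eta_4$. The $\eta_4$ integral gives $2e^{-p_4\cosh\eta_3}/p_4$, and the $\eta_3$ integral gives $2K_0(p_3+p_4)$. Therefore

$$
J[OS_4]=32\pi\int_\triangle\frac{p_3}{p_4}\,K_0(p_3+p_4)\,K_1(p_j)\,dp_3dp_4dp_j .
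$$

Set $t=p_3+p_4$ and $p_j=rt$, and integrate over $|p_3-p_4|\le p_j$:

$$
J[OS_4]=32\pi\int_0^1dr\left(\ln\frac{1+r}{1-r}-r\right)\int_0^\infty t^2K_0(t)K_1(rt)\,dt .
$$

The inner integral is $-h'(r)$, where

$$
h(r)=\int_0^\infty tK_0(t)K_0(rt)\,dt=-\frac{\ln r}{1-r^2},\qquad h(1)=\frac12 .
$$

An integration by parts with the primitive $h-\frac12$ has no boundary term, and gives

$$
\frac{J[OS_4]}{32\pi}=\int_0^1\left(h-\frac12\right)\frac{1+r^2}{1-r^2}\,dr=\left[r\,h(r)+\frac r2\right]_0^1=1 .
$$

Thus $\langle OS_4\rangle=32\pi/(8\pi^2)=4/\pi$. The sign $O$ is symmetric under $3\leftrightarrow4$, so $\langle OS_3\rangle$ has the same value. This proves Eq. (12).
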